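\documentclass[11pt,a4paper,aps,preprint]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Ho\v{r}ava-Lifshitz Casimir force between impenetrable plates is attractive for every critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar field with critical exponent $z$ needs $z$ boundary conditions on each of two parallel plates. We obtain them by treating the plates as potential barriers. We prove that a half-space barrier never repels another plate, for a general dispersion relation and at any temperature, and we find the exact force between impenetrable plates for every polynomial dispersion relation. In the nonperturbative Ho\v{r}ava-Lifshitz model this force neither vanishes nor reverses for any $z$, and we determine its asymptotic form at large $z$. In the perturbative model, with anisotropy length $\ell$ and separation $a$, the leading correction is of order $\ell/a$ for every $z\geq2$, instead of $(\ell/a)^{2z-2}$.
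\end{abstract}

\maketitle

\section{Introduction}

In Ho\v{r}ava-Lifshitz (HL) theories \cite{Hor} the field equations are of second order in time and of order $2z$ in space. The Casimir effect \cite{Casimir} for an HL scalar was studied by Ferrari, Girotti, Gomes, Petrov and da Silva \cite{FGGPS}. In their nonperturbative model the force is zero for $z=2$ and repulsive for $z=3$, and they rejected the model for this reason. In their perturbative model the relative correction to the usual force is of order $(\ell/a)^{2z-2}$. Later work has covered Neumann conditions \cite{Ulion}, other fields \cite{Maluf}, radiative corrections \cite{Valuyan}, aether-like backgrounds \cite{aether} and rough plates \cite{rough}.

For $z\geq2$, however, the condition $\phi=0$ does not determine the modes between the plates. The sine modes of Ref.~\cite{FGGPS} correspond to the Navier conditions $\phi=\Delta\phi=\dots=\Delta^{z-1}\phi=0$. These are self-adjoint, but they are not what a barrier that expels the field produces. The conditions appropriate to such a barrier have been used for fourth-order operators in statistical mechanics, at Lifshitz points \cite{BDS} and in Brazovskii models \cite{DMP}. The known general theorems on the sign of the force do not apply to HL fields. They rest on reflection positivity across the gap \cite{KK,Bachas} or on a positive heat kernel \cite{Schaden}, and both properties fail for $z\geq2$.

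In this work we derive the boundary conditions from the action and find the force for all $z$. In Section II we prove an attraction theorem that needs neither positivity property, and we obtain the exact energy of impenetrable plates. The tools are borrowed from the theory of Gaussian processes. They are the determinant formula for mutual information \cite{GY}, its strong subadditivity, and the description of past and future by a Hankel operator \cite{PK}. A related link between determinants for material bodies and information inequalities appears in Ref.~\cite{MR}. Sections III and IV treat the two models of Ref.~\cite{FGGPS}, with results given in Eqs.~(\ref{Fz}), (\ref{largez}) and (\ref{Fpert}). We conclude in Section V.

\section{The general model}

\subsection{The sign of the force}

Following the usual description of plates by potentials \cite{Graham}, we take
\begin{equation}
S=\frac12\int dt\,d^3x\left[(\partial_0\phi)^2-\phi\,P(-\Delta)\,\phi-(V_1+V_2)\,\phi^2\right].
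\label{action}
\end{equation}
The potentials $V_i\geq0$ depend on $x\equiv x_3$. Plate 1 lies in $x\leq0$, plate 2 lies in $x\geq a$, and each has area $L^2$. For the moment $P(s)$ is any continuous function that is positive for $s>0$ and grows at least as a power $s^{\epsilon+1/2}$, $\epsilon>0$. The letters $c$ and $C$ will denote positive constants whose values may change from line to line.

At fixed imaginary frequency $\xi$ and parallel momentum of modulus $k>0$, the free propagator is the operator $G$ on $L^2(\mathbb R)$ with kernel
\begin{equation}
G(x-y)=\int\frac{dp}{2\pi}\,\frac{e^{ip(x-y)}}{W(p)},\qquad W(p)=\xi^2+P(k^2+p^2).
\end{equation}
For integrable $V\geq0$, the operator $X_V=G^{1/2}VG^{1/2}$ is positive and has the finite trace $G(0)\int V\,dx$. Thus $f(V)=\frac12\ln\det(1+X_V)$ is well defined. Integrating over $\phi$ and subtracting the energies of the isolated plates gives the Casimir energy
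\begin{equation}
\frac{E}{L^2}=-\int\frac{d\xi\,d^2k}{(2\pi)^3}\,I(V_1,V_2),\qquad
I(V_1,V_2)=f(V_1)+f(V_2)-f(V_1+V_2).
\label{E}
\end{equation}
The force is $F=-dE/da$. At nonzero temperature $E$ is the free energy and the integral over $\xi$ becomes a Matsubara sum.

Let $V_i'=V_i+U_i$ with $U_i\geq0$, and put $Q=(1+X_{V_1+V_2+sU_1+tU_2})^{-1}$ for $0\leq s,t\leq1$. Then
\begin{equation}
\partial_s\partial_t f(V_1+V_2+sU_1+tU_2)=-\tfrac12\tr\left(QX_{U_1}Q\,X_{U_2}\right)\leq0,
\end{equation}
because $QX_{U_1}Q$ and $X_{U_2}$ are positive operators. Integration over $s$ and $t$ yields
\begin{equation}
I(V_1',V_2)+I(V_1,V_2')\leq I(V_1',V_2')+I(V_1,V_2).
\label{SSA}
\end{equation}
This is the Gaussian form of strong subadditivity. Since $I=0$ when either potential is zero, Eq.~(\ref{SSA}) shows that $I$ is nonnegative and nondecreasing in each potential.

If the $V_i$ are not integrable, or take the value $+\infty$, we define $I$ as its supremum over smaller integrable potentials. Because $I$ is monotone and continuous in the $L^1$ norm, this is also its limit along any increasing sequence of integrable approximations. The truncation $V\mapsto\min(V,n)\,\mathbf 1_{[-n,n]}$ preserves order, so Eq.~(\ref{SSA}) continues to hold.

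We call a plate a \emph{half-space barrier} if its potential does not decrease with depth. Suppose that plate 2 is of this kind, so that $V_2(x)=U(x-a)$ with $U$ nondecreasing. Increasing $a$ then lowers $V_2$ at every point, and hence $I(a)$ is nonincreasing. If plate 1 is also a half-space barrier, apply Eq.~(\ref{SSA}) with $V_1',V_2'$ at separation $a$ and with $V_1,V_2$ obtained by withdrawing each plate a distance $h$. Translation invariance gives
\begin{equation}
2I(a+h)\leq I(a)+I(a+2h).
\end{equation}
A monotone function with this property is convex. We have therefore proved the following statement, valid wherever the energy is finite.

\emph{For every $P$ as above and at every temperature, a half-space barrier never repels another plate. For two half-space barriers, which need not be alike, $E(a)$ is nonpositive, nondecreasing and concave.}

\subsection{Impenetrable plates}

From now on $P$ is a polynomial of degree $z$. We send both barriers to infinity, which forces $\phi$ to vanish for $x<0$ and for $x>a$. At fixed parallel momentum, a field of finite energy has $z$ square integrable derivatives in $x$, and so $z-1$ continuous ones. It must then obey the clamped conditions
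\begin{equation}
\phi=\partial_x\phi=\dots=\partial_x^{z-1}\phi=0\qquad\text{at }x=0,\,a.
\label{clamped}
\end{equation}
By contrast, the mode $\sin(\pi nx/a)$ continued by zero has a kink, and its energy is infinite for $z\geq2$.

To compute the limit, set $X_i=X_{V_i}$ and $T_i=X_i(1+X_i)^{-1}$. The identity
\begin{equation}
1+X_1+X_2=(1+X_1)(1-T_1T_2)(1+X_2)
\end{equation}
gives $I=-\frac12\ln\det(1-T_1T_2)$, as in Ref.~\cite{KK}. Take each $V_i$ integrable and strictly positive on its half-line, and multiply it by $\lambda\to\infty$. Then $T_i$ converges strongly to the orthogonal projection $\Pi_i$ onto $\mathcal H_i$, the closure of the vectors $G^{1/2}u$ with $u$ supported in plate $i$. The space $\mathcal H_1$ contains the vectors $G^{1/2}\delta^{(j)}(x)$, $0\leq j<z$. Let $\pi_1$ project onto their span, and define $\pi_2$ in the same way at $x=a$.

Suppose that $G^{1/2}u\in\mathcal H_2$ and $\Pi_1G^{1/2}u=G^{1/2}w$. Orthogonality means that $G(u-w)=0$ for $x<0$. Since $G^{-1}$ is a differential operator, $w=u=0$ there. Thus $w$ is supported at the origin, and square integrability of $G^{1/2}w$ makes it a combination of the $\delta^{(j)}$ with $j<z$. The same holds with the plates exchanged, so that $\Pi_1\Pi_2=\pi_1\pi_2$. This operator has finite rank, and therefore $T_1T_2=T_1\Pi_1\Pi_2T_2$ converges to it in trace norm. We obtain
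\begin{equation}
e^{-2I}=\det(1-\pi_1\pi_2)=\frac{\det\Gamma(a)}{(\det\Gamma_0)^2}>0.
\label{Gram}
\end{equation}
Here $\Gamma_0$ is the Gram matrix of the $z$ functions $p^j$, and $\Gamma(a)$ is that of the $2z$ independent functions $p^j$ and $p^je^{-ipa}$, both for the measure $dp/(2\pi W)$. Impenetrable plates of finite thickness give the same result, since their projections lie between $\pi_i$ and $\Pi_i$.

We next evaluate the determinant. The polynomial $W$ is proportional to $\prod_j(p^2+\kappa_j^2)$, where the $z$ numbers $\kappa_j$ have real parts $u_j>0$ and form a set closed under conjugation. Define
\begin{equation}
D(p)=\prod_j(\kappa_j+ip),\qquad
\Theta(s)=\prod_j\frac{\kappa_j-s}{\kappa_j+s},\qquad
r(x)=\sum\operatorname{Res}_s\left[\Theta(s)e^{sx}\right].
\end{equation}
Since $W\propto|D|^2$, the unitary Fourier multiplier $|D|/D$ turns $G^{1/2}u$ into a constant times $\hat u/D$. Division by $D(p)$ preserves support in a right half-line, and its range includes all smooth functions of compact support there. Division by $D(-p)$ does the same for a left half-line. Hence $\mathcal H_2$ is mapped onto $L^2(a,\infty)$, while $\mathcal H_1$ is mapped onto the image of $L^2(-\infty,0)$ under the unitary multiplier $D(-p)/D(p)=\Theta(ip)$.

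The convolution kernel of $\Theta(ip)$ equals $r(x)$ for $x>0$. Consequently $\Pi_2\Pi_1$ has the same singular values as the real symmetric operator $H_a$ on $L^2(0,\infty)$ with kernel $r(a+x+y)$, and
\begin{equation}
I=-\frac12\ln\det(1-H_a^2)\;\geq\;\frac12\tr H_a^2=\frac12\int_a^\infty(x-a)\,r(x)^2\,dx.
\label{Hankel}
\end{equation}
The $\kappa_j$ are distinct except at finitely many $\xi$. When they are distinct, $r(x)=\sum_j\gamma_je^{-\kappa_jx}$, and $H_a$ may be replaced by the $z\times z$ matrix
\begin{equation}
(H_a)_{jl}=\frac{\gamma_j\,e^{-\kappa_ja}}{\kappa_j+\kappa_l},\qquad
\gamma_j=2\kappa_j\prod_{l\neq j}\frac{\kappa_l+\kappa_j}{\kappa_l-\kappa_j}.
\label{matrix}
\end{equation}
Equations (\ref{E}), (\ref{Hankel}) and (\ref{matrix}) give the exact energy.

To see that it is finite, let $M=\max_j|\kappa_j|$ and let $\sigma>0$ differ from all the $u_j$. Integrate $\Theta(s)e^{sx}$ around the boundary of the region $\re s\leq-\sigma$, $|s|\leq2zM$. On the arc, $|\Theta|\leq[(2z+1)/(2z-1)]^z\leq3$. On the segment, $|\bar\kappa_j-s|/|\kappa_j+s|\leq(u_j+\sigma)/|u_j-\sigma|$. It follows that
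\begin{equation}
\Big|r(x)-\sum_{u_j<\sigma}\gamma_je^{-\kappa_jx}\Big|\leq6zM\,e^{-\sigma x}\prod_j\frac{u_j+\sigma}{|u_j-\sigma|}.
\label{contour}
\end{equation}

Put $q=k+|\xi|^{1/z}$. As $q\to\infty$, the polynomials $q^{-2z}W(qp)$ approach a compact family of polynomials of degree $2z$ without real zeros. Moreover, $W$ has no real zeros for any $q>0$. Hence $cq\leq u_j\leq M\leq Cq$ for $q\geq q_0$, with any fixed $q_0>0$. Choosing $\sigma=\frac12\min_ju_j$ in Eq.~(\ref{contour}) gives
\begin{equation}
\tr H_a^2\leq Ce^{-cqa}\qquad(q\geq q_0),
\label{UV}
\end{equation}
and $I\leq\tr H_a^2$ once this trace is below $1/2$. For bounded $q$ we have
$ck^{2z}(1+p^2)^z\leq W\leq C(1+p^2)^z$. These inequalities bound $\Gamma_0$ from above and $\Gamma(a)$ from below, so that Eq.~(\ref{Gram}) gives, at fixed $a$,
\begin{equation}
I\leq C\,(1+|\ln k|).
\label{IR}
\end{equation}

Thus $E$ is finite. It tends to zero as $a\to\infty$ by dominated convergence, and it is strictly negative by Eq.~(\ref{Hankel}). A negative, concave, nondecreasing function that tends to zero has a strictly positive slope. We reach the following conclusion.

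\emph{For every polynomial $P$ of degree $z\geq1$ that is positive for $s>0$, impenetrable plates attract with a finite, nonzero force at all separations and temperatures.}

\section{The nonperturbative model}

\subsection{The force for arbitrary $z$}

The first model of Ref.~\cite{FGGPS} is Eq.~(\ref{action}) with
\begin{equation}
P(s)=\ell^{2z-2}s^z,
\end{equation}
where $\ell$ is a length. We work at zero temperature and set $|\xi|=\ell^{z-1}\rho^z$ and $k=\rho t$. In units of $\rho$ the roots are
\begin{equation}
\kappa_j=\sqrt{t^2-e^{i\theta_j}},\qquad\theta_j=\frac{(2j-1)\pi}{z},\qquad j=1,\dots,z.
\label{roots}
\end{equation}
Therefore $I$ depends only on $t$ and $y=\rho a$. It equals $I_t(y)=-\frac12\ln\det(1-H_y^2)$, with $H_y$ built from Eqs.~(\ref{matrix}) and (\ref{roots}). Changing variables in Eq.~(\ref{E}) and differentiating, we find
\begin{equation}
\frac{F_z}{L^2}=-A_z\,\frac{\ell^{z-1}}{a^{z+3}},\qquad
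A_z=\frac{z(z+2)}{2\pi^2}\int_0^\infty t\,dt\int_0^\infty y^{z+1}I_t(y)\,dy.
\label{Fz}
\end{equation}
By Section II, \emph{$0<A_z<\infty$ for every positive integer $z$}. The inequality in Eq.~(\ref{Hankel}), integrated over $y$, gives
\begin{equation}
A_z\geq A_z^{(1)}=\frac{z}{4\pi^2(z+3)}\int_0^\infty t\,dt\int_0^\infty x^{z+3}\,r(x)^2\,dx.
\label{A1}
\end{equation}

For $z=1$ one has $H_y=e^{-y\sqrt{1+t^2}}$, and Eq.~(\ref{Fz}) gives the standard value $A_1=\pi^2/480$. For $z=2$, writing the dimensionful roots as $(u\pm iv)/a$ leads to
\begin{equation}
A_2=-\frac{2}{\pi^2}\int_0^\infty du\int_0^udv\,(u^2+v^2)\ln\left[4e^{-2u}\left(\sinh^2u-\frac{u^2}{v^2}\sin^2v\right)\right].
\end{equation}
This is the fourth-order case, for which we refer to the earlier treatments \cite{BDS,DMP}. Here $\tr H^2=e^{-2u}(2+4u^2v^{-2}\sin^2v)$. Setting $v=\tau u$ and integrating over $u$ gives
\begin{equation}
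A_2\geq\frac{3}{2\pi^2}\int_0^1\left[2+\tau^2+\frac1{1+\tau^2}+\frac{8}{(1+\tau^2)^3}\right]d\tau=\frac{13+3\pi}{2\pi^2},
\end{equation}
whereas the Navier amplitude is zero.

One may instead impose nothing but $\phi=0$ on two planes, with the field defined in all of space. This is the limit $\lambda\to\infty$ of $V_1=\lambda\delta(x)$ and $V_2=\lambda\delta(x-a)$. The $T_i$ then tend to projections of rank one contained in $\pi_i$, and
\begin{equation}
I=-\frac12\ln\left[1-\frac{G(a)^2}{G(0)^2}\right].
\end{equation}
This function depends only on $t$ and $y$, is not identically zero, and lies between $0$ and $I_t(y)$. The force again has the form (\ref{Fz}), with an amplitude in $(0,A_z]$. The Dirichlet condition alone thus also gives attraction for every $z$.

\subsection{Large critical exponents}

In this subsection all constants are independent of $z$ and $t$. Let
\begin{equation}
g=\sqrt{1+t^2},\qquad\mu=\sin\frac{\pi}{2z},\qquad N_z=\frac{(z+3)!}{(2\mu)^{z+4}}.
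\end{equation}
From Eq.~(\ref{roots}), $M\leq g$. Since $|t^2-e^{i\theta}|\geq1-t^2\cos\theta$, we also have
\begin{equation}
2u_j^2=t^2-\cos\theta_j+|t^2-e^{i\theta_j}|\geq g^2(1-\cos\theta_j).
\end{equation}
With $n=\min(j,z+1-j)$, this implies $u_j\geq g\mu\max\{1,2(2n-1)/\pi\}$. Take $\sigma=(1-1/z)g\mu$ in Eq.~(\ref{contour}). The two factors with $n=1$ are at most $2z$ each, and the others are at most $1+C/n$. Hence
\begin{equation}
|r(x)|\leq z^Cg\,e^{-(1-1/z)g\mu x}.
\label{rbound}
\end{equation}

We first evaluate $A_z^{(1)}$. By Eq.~(\ref{rbound}), the inner integral in Eq.~(\ref{A1}) is at most $z^CN_zg^{-z-2}$. The region $t>z^{-1/3}$ therefore contributes at most $z^CN_ze^{-cz^{1/3}}$.

For $t\leq z^{-1/3}$ we have $|\kappa_j|=1+O(t^2)$, and differentiation gives
\begin{equation}
\frac{d\ln u_1}{d(t^2)}=\frac{1}{2|\kappa_1|^2},\qquad
\frac{d\ln\gamma_1}{d(t^2)}=\frac1{\kappa_1}\sum_{l}\frac1{\kappa_l}-\frac1{2\kappa_1^2}.
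\end{equation}
The sum is real and $O(z)$, while $\re\kappa_1^{-1}=O(1/z)$. Thus the second derivative displayed has a bounded real part. At $t=0$ one has $u_1=\mu$ and $|\gamma_1|=2\prod_{l=1}^{z-1}\cot(l\pi/2z)=2$. Consequently
\begin{equation}
u_1=\mu\,e^{t^2/2+O(t^4)},\qquad|\gamma_1|=2+O(t^2).
\label{u1}
\end{equation}

For large $z$, only $\kappa_1$ and $\kappa_z=\bar\kappa_1$ have real part below $3\mu/2$ in this region, since the others have $u_j\geq6\mu/\pi$. Equation (\ref{contour}) with $\sigma=3\mu/2$ gives
\begin{equation}
r(x)=2\re\left(\gamma_1e^{-\kappa_1x}\right)+O\left(z^Ce^{-3\mu x/2}\right).
\end{equation}
The square of the error, integrated against $x^{z+3}$, is at most $z^C(2/3)^zN_z$. The square of the main term is $2|\gamma_1|^2e^{-2u_1x}$ plus an oscillating part, whose integral is smaller by at least a factor $(u_1/|\kappa_1|)^{z+4}$. By Eq.~(\ref{u1}) and the Cauchy-Schwarz inequality, the inner integral in Eq.~(\ref{A1}) equals $8N_ze^{-zt^2/2}[1+o(1)]$, uniformly for $t\leq z^{-1/3}$. Integrating over $t$,
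\begin{equation}
A_z^{(1)}=\frac{2N_z}{\pi^2z}\,[1+o(1)].
\end{equation}

It remains to bound $A_z$ from above. Let $y_0=z^{3/2}/g$. For $y\geq y_0$, Eq.~(\ref{rbound}) gives $\tr H_y^2\leq z^Ce^{-\sqrt z}$, so that $I_t=\frac12\tr H_y^2\,[1+o(1)]$ uniformly. This range contributes at most $A_z^{(1)}[1+o(1)]$.

For $y<y_0$ we use Eq.~(\ref{Gram}). At fixed $t$ and $a$, $W$ increases with $\rho$, so $\det\Gamma(a)$ decreases. By scaling, $\det\Gamma_0\propto\rho^{-z^2}$. Thus $I_t(y)+z^2\ln y$ increases with $y$, and $I_t(y)\leq1+z^2\ln(y_0/y)$ for large $z$. This range contributes at most $z^{C+3z/2}$ to $A_z$, which is negligible beside $N_z=z^{2z}e^{O(z)}$. We arrive at
\begin{equation}
A_z=\frac{2}{\pi^2}\,(z+2)!\left(\frac z\pi\right)^{z+4}[1+o(1)],\qquad z\to\infty.
\label{largez}
\end{equation}
The Navier amplitude of Ref.~\cite{FGGPS} is zero for even $z$. For odd $z$ it alternates in sign and has modulus $(z+2)!\,\zeta(z+3)/(2^{z+4}\pi^2)$. The attraction between impenetrable plates exceeds this by a factor asymptotic to $2(2z/\pi)^{z+4}$.

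\section{The perturbative model}

The second model of Ref.~\cite{FGGPS} has
\begin{equation}
P(s)=s+\ell^{2m}s^{m+1},\qquad m=z-1\geq1.
\end{equation}
By Section II the force between impenetrable plates is attractive for all values of $\ell/a$. To expand it for $\ell\ll a$ at zero temperature, we fix $z$, set $\ell=1$ and let $a\to\infty$.

The roots are $\kappa_j^2=k^2-s_j$, where $P(s_j)=-\xi^2$; we now label them by $j=0,\dots,m$. At $\xi=0$ the $s_j$ are simple, so they are analytic in $\xi^2$ nearby. One of them is small. Writing it as $s_0=-\eta^2$, we have
\begin{equation}
\kappa_0\equiv\kappa=\sqrt{k^2+\eta^2},\qquad\xi=\eta\sqrt{1+(-1)^m\eta^{2m}}.
\label{light}
\end{equation}
The others start at the solutions of $s^m=-1$, where $P'=-m$. They give
\begin{equation}
\kappa_j^2=w_j^2+k^2-\frac{\eta^2}{m}+O(\eta^4),\qquad w_j=e^{i\pi(2j-1-m)/2m},\qquad j=1,\dots,m.
\label{heavy}
\end{equation}
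These roots describe boundary layers at the plates, which the sine modes do not contain.

Fix a small $\delta>0$. By Eq.~(\ref{UV}), the complement of the region $\kappa<\delta$ contributes $O(e^{-ca})$ to the energy. Inside the region, row $0$ of the matrix (\ref{matrix}) is bounded and the other rows are $O(e^{-ca})$, uniformly. Hence
\begin{equation}
\det(1-H_a^2)=1-R^2e^{-2\kappa a}+O(e^{-ca}),\qquad R=\prod_{j=1}^m\frac{\kappa_j+\kappa}{\kappa_j-\kappa}.
\end{equation}
Since $|\ln R|\leq C\kappa$, we have $1-R^2e^{-2\kappa a}\geq\kappa$ for large $a$. For $\kappa>e^{-ca/2}$, the error therefore changes the logarithm by $O(e^{-ca/2})$. For $\kappa<e^{-ca/2}$, both logarithms are bounded by $C(1+|\ln k|)$, because $I(a)\leq I(1)$ and Eq.~(\ref{IR}) applies. This small ball also contributes an exponentially small amount. Thus
\begin{equation}
\frac{E}{L^2}=\frac12\int_{\kappa<\delta}\frac{d\eta\,d^2k}{(2\pi)^3}\,\frac{d\xi}{d\eta}\,\ln\left(1-R^2e^{-2\kappa a}\right)+O(e^{-ca}).
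\label{Eeff}
\end{equation}

To expand $R$ we need the geometric sums
\begin{equation}
\nu_1=\sum_{j=1}^mw_j^{-1}=\frac1{\sin(\pi/2m)},\qquad
\nu_3=\sum_{j=1}^mw_j^{-3}=-\frac1{\sin(3\pi/2m)}.
\end{equation}
From $\ln R=2\sum_j\operatorname{artanh}(\kappa/\kappa_j)$ and Eq.~(\ref{heavy}) we get $\ln R=2\kappa(\nu_1+\psi)$, where $\psi$ is analytic in $k^2$ and $\eta^2$. Together with Eq.~(\ref{light}), this gives
\begin{align}
\psi&=\nu_3\left(\frac{\kappa^2}3-\frac{k^2}2+\frac{\eta^2}{2m}\right)+O(\kappa^4),\\
\frac{d\xi}{d\eta}&=1+(-1)^m\,\frac{2m+1}2\,\eta^{2m}+O(\eta^{4m}).
\end{align}

With $b=a-2\nu_1$, the logarithm in Eq.~(\ref{Eeff}) becomes $\ln[1-e^{-2\kappa(b-2\psi)}]$, and we apply Taylor's theorem in $\psi$. For $n\geq1$, the $n$th derivative of $\ln(1-e^{-2\kappa b})$ with respect to $b$ is bounded by $C_nb^{-n}e^{-\kappa b}$. Relative to the leading term, each power of $\psi$ therefore costs $b^{-3}$ and each further power of $\kappa^2$ costs $b^{-2}$. The Taylor remainders obey the same estimates, and extending each integral to all $\kappa$ makes an exponentially small error. It follows that $E$ has an asymptotic expansion to all orders in $1/b$.

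The averages over directions of $(\eta,\vec k)$ are $\langle k^2\rangle=2\kappa^2/3$ and $\langle\eta^{2n}\rangle=\kappa^{2n}/(2n+1)$. In particular, $\langle\psi\rangle=\nu_3\kappa^2/(6m)+O(\kappa^4)$. The first terms are then
\begin{align}
\frac E{L^2}&=\frac1{4\pi^2}\int_0^\infty\kappa^2d\kappa\left[\left(1+\frac{(-1)^m}2\kappa^{2m}\right)\ln(1-e^{-2\kappa b})-\frac{2\nu_3}{3m}\,\frac{\kappa^3}{e^{2\kappa b}-1}\right]+\dots\nonumber\\
&=-\frac{\pi^2}{1440\,b^3}+\frac{\pi^{2z}B_{2z+2}}{8(2z+1)(2z+2)\,b^{2z+1}}-\frac{\pi^4\nu_3}{3024\,m\,b^6}+\dots,
\end{align}
where $B_{2z+2}$ is a Bernoulli number.

This series may be differentiated term by term. Indeed, $E$ is concave, so its derivative lies between the forward and backward difference quotients with step $b^{-N}$. If we use the expansion through order $b^{-2N}$, both quotients equal the differentiated series up to $O(b^{-N})$, and $N$ is arbitrary. Restoring $\ell$, we obtain
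\begin{equation}
\begin{split}
\frac F{L^2}=-\frac{\pi^2}{480\,b^4}\bigg[1&-\frac{20\pi^2}{21(z-1)\sin\frac{3\pi}{2z-2}}\left(\frac\ell b\right)^3
-\frac{60\,\pi^{2z-2}B_{2z+2}}{2z+2}\left(\frac\ell b\right)^{2z-2}+\dots\bigg],\\
b&=a-\frac{2\ell}{\sin\frac{\pi}{2z-2}}.
\end{split}
\label{Fpert}
\end{equation}
The omitted terms in the bracket are $O(\ell^4/b^4)$ for $z=2$ and $O(\ell^5/b^5)$ for $z\geq3$.

The Bernoulli term is the correction found in Ref.~\cite{FGGPS}, apart from a factor of two: the vacuum energy of this model is written there with the prefactor $1/8\pi$ in place of $1/4\pi$. For $z\geq4$ it is smaller than the omitted terms. The shift $a\to b$ and the cubic term come from the boundary layers, and neither vanishes for any $z\geq2$. For $z=2$ the shift is the familiar shortening of a stiff string with clamped ends \cite{Rayleigh}. In terms of the actual separation,
\begin{equation}
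\frac F{L^2}=-\frac{\pi^2}{480\,a^4}\left[1+\frac{8}{\sin\frac\pi{2z-2}}\,\frac\ell a+O\!\left(\frac{\ell^2}{a^2}\right)\right].
\label{linear}
\end{equation}
\emph{The anisotropy strengthens the attraction at first order in $\ell/a$, for every $z\geq2$.}

Reference~\cite{FGGPS} required the correction to stay below $1\%$ and found $\ell/a\lesssim0.09$ for $z=2$ and $\ell/a\lesssim0.17$ for $z=3$. The same criterion applied to Eq.~(\ref{linear}) gives $1.3\times10^{-3}$ and $9\times10^{-4}$. For $a=10^{-7}\,$m this means $\ell\lesssim10^{-10}\,$m in place of $10^{-8}\,$m. Both estimates refer to a scalar field and ideal plates, so they are only indicative for real experiments. Ours also requires that $a$ be known independently of the force. If the zero of the separation is fitted, the linear term is absorbed into $b$ and the bracket in Eq.~(\ref{Fpert}) is what can be observed. Its leading correction is cubic for all $z\geq3$, and so is still of lower order than $(\ell/a)^{2z-2}$.

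\section{Conclusions}

When the plates are barriers that expel the field, the HL Casimir force is attractive for every critical exponent, separation and temperature. For half-space barriers of finite height, repulsion is excluded even for nonpolynomial dispersion relations. The null and repulsive forces previously found in the nonperturbative model belong to the Navier conditions. They arise neither from impenetrable plates nor from the constraint $\phi=0$ alone, so the direction of the force gives no reason to reject that model. What distinguishes it from the relativistic theory is the law $a^{-z-3}$, with the amplitude given by Eqs.~(\ref{Fz}) and (\ref{largez}). In the perturbative model, boundary layers make the force sensitive to the anisotropy at first order in $\ell/a$, however large $z$ is.

\end{document}
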